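# Quantized Causal Dynamic Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal dynamic resonance (CDR) is the numerical observation that white noise added to recorded signals makes some false links grow and then fade, while true links only fade. Here we prove an exact resonance law, which removes every false link. We consider chaotic maps or flows with weak coupling $\epsilon$ and one recorded scalar per node. The target receives less noise than the other channels, and causality is measured by conditional transfer entropy. As coupling and noise tend to zero, the causality from $i$ to $j$ tends to the Kolmogorov–Sinai entropy of $i$ when the noise ratio lies well between $\epsilon^{-(d-1)}$ and $\epsilon^{-d}$, where $d$ is the length of the shortest path from $i$ to $j$. In every other such band it tends to zero. The first band therefore contains exactly the direct links. The hypotheses are verified for hyperbolic nodes, every directed graph, and almost every choice of couplings and observables.

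**Significance:** Similar dynamics, shared inputs and indirect pathways can all imitate a causal connection. In weakly coupled chaotic networks, unequal amounts of added noise provably separate each of them from a direct link. The position of a resonance gives the length of the pathway, and its height gives the entropy of the source.

## 1 Introduction

Lainscsek et al. [1] add white noise to pairs of time series and reject a link if its Cross-Dynamical Delay Differential Analysis (CD-DDA) score rises and then falls. Their evidence comes from Rössler networks and intracranial recordings. No conditions for the correctness of the rule are proved, and in their first network a resonance is reported for two of the three false positives.

We keep their idea of adding noise to the data while leaving the system untouched, and make three changes. The predictor is unrestricted, all recorded channels are used, and the target is kept cleaner than the rest. The response to noise can then be computed exactly in the weak-coupling limit.

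### 1.1 Causality

In 1969 Granger [2] formalized causality as improved prediction, and in 2000 Schreiber [3] gave the nonlinear version known as transfer entropy. Sun, Taylor and Bollt [4] showed that its conditional form identifies the direct links of fully observed stochastic networks under Markov and faithfulness assumptions.

Deterministic systems present an obstacle, stressed by Sugihara et al. [5]: the past of a response already encodes its driver, so the driver adds nothing to an ideal prediction. Cross mapping exploits this encoding, but Cummins, Gedeon and Spendlove [6] showed that it recovers only the transitive closure of the graph. Partial cross mapping [7] and dimension comparisons [8] address indirect links and common drivers. Rubido et al. [9] found numerically that weakly coupled networks of maps can be reconstructed without error.

Measurement noise can create spurious causality [10, 11], although Mønster et al. [12] found that injected noise can help cross mapping.

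Our argument builds on three known ideas. Indirect interactions are of higher order in the coupling [13]. Information exchange between chaotic units is related to Lyapunov exponents [14]. Tracking an unstable system requires information at the rate of its expansion [15]. To our knowledge, the division of this information among channels, and the resulting resonance law, are new.

### 1.2 Prediction errors

Take any directed graph on $n$ nodes, with cycles allowed. Let $d(i,j)$ be the length of the shortest directed path from $i$ to $j$, with $d(i,i)=0$ and $d(i,j)=\infty$ if there is no path. Node $k$ has a state $x_k$ on a torus $\mathbb R^{D_k}/\mathbb Z^{D_k}$. Bounded Euclidean attractors can be placed in such a torus by rescaling. The dynamics are

$$x_k(t+1)=f_k(x_k(t))+\epsilon g_k(x(t))\qquad\text{or}\qquad \dot x_k=f_k(x_k)+\epsilon g_k(x),\tag{1}$$

where $g_k$ depends only on $x_k$ and the states of the parents of $k$. Flows are sampled at unit intervals. Let $F_\epsilon$ be the one-step map and $X_t$, $t\in\mathbb Z$, a stationary orbit with invariant law $\mu_\epsilon$.

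A recorded node, or *channel*, $l$ supplies one scalar $u_l(x_l)$. All $f_k,g_k,u_l$ are $C^\infty$. We add noise of standard deviation $\sigma_l$ and rescale:

$$Y_l(t)=u_l(X_{t,l})/\sigma_l+\xi_l(t).$$

The $\xi_l(t)$ are standard Gaussians, independent of each other and of the orbit. For sets of channels $S\subseteq R$ put

$$e(S|R)=h\big(Y_S(0)\mid Y_R(t),\,t<0\big)-h(\xi_S(0)),$$

where $h$ is differential entropy. The conditional transfer entropy is

$$T_{i\to j}=e(j|R\setminus\{i\})-e(j|R).\tag{2}$$

Like CD-DDA, it compares prediction errors with and without the source. Indeed, $\sigma_j\exp e(j|R)$ is the root mean square error of the best predictor whenever that error is conditionally Gaussian with constant variance.

### 1.3 Quantized CDR

Give the target $j$ noise $\sigma$ and all other channels noise $\kappa\sigma$, both depending on $\epsilon$. For an integer $p\ge1$, the ratio $\kappa$ is *in band $p$* if

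$$\kappa\epsilon^{p-1}\to\infty,\qquad \kappa\epsilon^{p}\to0\qquad(\epsilon\to0).$$

Call a set of nodes *closed* if it contains the parents of all its members. Such a set evolves autonomously. Our first hypothesis says that weak coupling does not destroy the chaos.

**(H1)** The measures $\mu_\epsilon$ converge weakly to some $\mu_0$. For every closed set $N$, the Kolmogorov–Sinai entropy of the marginal $\mu^N_\epsilon$ satisfies

$$\liminf_{\epsilon\to0}h_{\rm KS}(\mu^N_\epsilon)\ge\sum_{k\in N}\lambda_k .$$

Here $\lambda_k$ is the sum of the positive Lyapunov exponents of the uncoupled node $k$, averaged over $\mu_0$.

The second hypothesis, **(H2)**, is an observability condition stated in Section 4. It is required for both channel sets in (2).

**Theorem 1 (resonance law).** *Let all nodes be recorded and assume (H1) and (H2). If $\kappa$ is in band $p$ and $\kappa\sigma/\epsilon\to0$, then for all $i\ne j$*

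$$\lim_{\epsilon\to0}T_{i\to j}=\begin{cases}\lambda_i,& d(i,j)=p,\\ 0,&\text{otherwise.}\end{cases}\tag{3}$$

For example, $\sigma=\epsilon^2$ and $\kappa=\epsilon^{-1/2}$ return the adjacency matrix, weighted by the $\lambda_i$. The score of a true link does not shrink with the coupling.

We call the nodes *hyperbolic* if they are all expanding maps, all diffeomorphisms with a hyperbolic attractor, or all flows with a hyperbolic attractor. The attractors are assumed topologically mixing and not single orbits. Let $U$ be the product of their trapping neighborhoods, or the whole torus for expanding maps.

**Theorem 2 (validity of the hypotheses).** *Take hyperbolic nodes, possibly identical, and any graph.*

*(a) For small $\epsilon$ there is a set $\mathcal M_\epsilon$ of invariant measures that contains all limit points of the empirical measures of Lebesgue-almost every orbit in $U$. Every choice $\mu_\epsilon\in\mathcal M_\epsilon$ satisfies (H1). The limit $\mu_0$ is the product of the Sinai–Ruelle–Bowen (SRB) measures of the nodes, and $\lambda_k>0$ is the entropy of the $k$-th factor.*

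*(b) For every sufficiently large $K$, and Lebesgue-almost every choice of the $g_k,u_l$ among trigonometric polynomials of degree at most $K$, (H2) holds for all channel sets and all admissible noise levels in the sense of Section 4.*

## 2 Connections to Stochastic Resonance

A possible relation between CDR and stochastic resonance is raised in [1]. The resonance in (3) involves no gain in total information. Theorem 3 below gives $e(R|R)\to\sum_k\lambda_k$ in every band. The noise decides only which channel is the first to reveal the information produced by each node.

In the lower bands, the target's immediate inputs are measured well enough to make a distant source redundant. In the higher bands, the target reveals more about the source than the source's own channel does. The source is useful only in between. Each band is $20\log_{10}(1/\epsilon)$ dB wide.

## 3 Two unidirectionally coupled systems

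Let node 1 drive node 2. A displacement $\delta$ of the driver changes its own signal by order $\delta$ and the response by order $\epsilon\delta$. Channel 1 therefore resolves the driver at scale $\sigma_1$, and channel 2 resolves it at scale $\sigma_2/\epsilon$. Chaos carries uncertainty from small scales to large ones, so the finer of the two channels sees it first.

Theorem 3 makes this picture exact. Under its hypotheses it gives the following limits.

| Noise levels | $T_{1\to2}$ | $T_{2\to1}$ |
|---|---|---|
| $\sigma_1\ll\sigma_2/\epsilon\ll1$ | $\lambda_1$ | $0$ |
| $\sigma_2/\epsilon\ll\sigma_1\ll1$ | $0$ | $\lambda_1$ |

The second row is a deterministic counterpart of the noise-induced reversal in [10]. Keeping the target cleanest excludes this false positive.

## 4 Network of Coupled Systems

Fix a set $R$ of channels. Nodes with no path to $R$ do not affect the data. We discard them, which leaves a closed set. The *resolution* of a remaining node is

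$$\delta_k=\min_{l\in R}\sigma_l\,\epsilon^{-d(k,l)}.\tag{4}$$

The noise levels are *admissible* if all $\delta_k\to0$ and each ratio $\epsilon^q\sigma_l/\sigma_{l'}$, $q\in\mathbb Z$, is identically one or tends to $0$ or $\infty$. The minimizers in (4) are then fixed for small $\epsilon$. We say that they *own* node $k$.

Every edge $i\to k$ satisfies $\epsilon\delta_i\le\delta_k$. Call it *tight* if equality holds, and call channel $l$ *active* if $\delta_l=\sigma_l$. Three facts follow from (4).

- Tight edges form no cycle, because $\delta$ decreases along them.
- A shortest path from a node to one of its owners is tight, and that owner is active. Otherwise the minimum in (4) would be smaller.
- If $i\to k$ is tight, every owner $l$ of $k$ owns $i$, since $\delta_i=\sigma_l\epsilon^{-d(k,l)-1}\ge\sigma_l\epsilon^{-d(i,l)}\ge\delta_i$.

Along an uncoupled orbit $x(t)$ starting at $x$, consider the linear system

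$$v_k(t+1)\ \ \text{or}\ \ \dot v_k(t)\;=\;Df_k(x_k(t))\,v_k(t)+\sum_{i\to k\ \text{tight}}\partial_i g_k(x(t))\,v_i(t).\tag{5}$$

Its outputs at integer times are $Du_l(x_l(t))v_l(t)$ for active channels and zero for the others.

**(H2)** For $\mu_0$-almost every $x$, no nonzero $v(0)$ gives zero output at all times $t\ge0$.

**Theorem 3 (allocation of entropy).** *Assume (H1), (H2) and admissible noise. Let $S\subseteq R$, and suppose no node has owners in both $S$ and $R\setminus S$. Let $\Gamma(S)$ be the set of nodes owned by channels in $S$. Then*

$$\lim_{\epsilon\to0}e(S|R)=\sum_{k\in\Gamma(S)}\lambda_k.\tag{6}$$

Theorems 2 and 3 are proved in the appendix.

*Proof of Theorem 1.* With all channels present, a node $k\neq j$ has resolution $\min(\sigma\epsilon^{-d(k,j)},\kappa\sigma)$. Hence $j$ owns exactly the nodes with $d(k,j)\le p-1$.

Now delete channel $i$. Every other node retains its own channel and channel $j$, so only the ownership of $i$ can change. There are three cases.

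- If $i$ has no child, it is discarded, and $d(i,j)=\infty$.
- If its only child is $j$, then $d(i,j)=1$ and $j$ owns it.
- Otherwise $\sigma\epsilon^{-d(i,j)}$ competes with $\kappa\sigma/\epsilon$, and is smaller exactly when $d(i,j)\le p$.

Thus $j$ owns $i$ after the deletion exactly when $d(i,j)\le p$. In both configurations $j$ shares no node with another channel, and all resolutions are at most $\kappa\sigma/\epsilon\to0$. Subtracting the two instances of (6) gives (3). ∎

### 4.1 First network example

Take the graph of the first example in [1], with edges $3\to7$, $7\to1$, $7\to4$, $7\to5$ and isolated nodes 2 and 6. Under (H1) and (H2) the limits are:

| Link | Band 1 | Band 2 | Band 3 |
|---|---|---|---|
| direct: $3\to7$ | $\lambda_3$ | 0 | 0 |
| direct: $7\to1,4,5$ | $\lambda_7$ | 0 | 0 |
| indirect: $3\to1,4,5$ | 0 | $\lambda_3$ | 0 |
| false positives of [1]: $2\to3$, $3\to2$, $2\to7$ | 0 | 0 | 0 |
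| reversed links and all others | 0 | 0 | 0 |

As noise increases, direct links fall, indirect links rise and fall, and the remaining links stay at zero.

### 4.2 Identical nodes

For any graph, including the unconnected one, let

$$x_j(t+1)=2x_j(t)+\epsilon\sum_{i\to j}\sin2\pi x_i(t)\pmod 1,\qquad u_j=\sin2\pi x_j .$$

Theorem 2(a) gives (H1), with $\mu_0$ equal to Lebesgue measure and $\lambda_k=\log2$.

In band 1 every channel is active, and tight edges can start only at the deleted node $i$. At the fixed point $x=0$, the outputs of (5) give $v_k(t)$ for every channel $k$. If $i$ is retained, it has a tight edge to a channel $k$, and $2\pi v_i(0)=v_k(1)-2v_k(0)$. So $x=0$ is observable, which implies (H2) by the first paragraph of Section 7.5.

With $\sigma=\epsilon^2$ and $\kappa=\epsilon^{-1/2}$, every true link therefore carries one bit per sample in the limit, and every other link carries none.

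### 4.3 Hidden common drivers

**Corollary 1.** *Let only the nodes in $R$ be recorded, and suppose no hidden node has a hidden child. Assume (H1), (H2), band 1 and $\kappa\sigma/\epsilon^n\to0$. For distinct $i,j\in R$, $\lim T_{i\to j}\ge\lambda_i$ if $i\to j$ is an edge. The limit is zero unless there is such an edge or a path $i\to k\to j$ with $k$ hidden.*

*Proof.* Put $A=R\setminus\{i,j\}$, and let $d(k,A)$ be the least distance from $k$ to a node of $A$. By (6), the limit is the sum of $\lambda_k$ over the nodes with

$$d(k,i)<d(k,j)\le d(k,A),\qquad d(k,j)<\infty .\tag{7}$$

If $i\to j$ is an edge, then $k=i$ satisfies (7).

Conversely, a node satisfying (7) is either $i$ or hidden. If it is hidden, then $d(k,j)$ and $d(k,A)$ are at least two, so its only child is $i$. Subtracting one from each distance shows that $i$ also satisfies (7). A shortest path from $i$ to $j$ then avoids $A$, so it is an edge or passes through one hidden node. ∎

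In particular, an unrecorded common driver of recorded nodes creates no false link.

## 5 Finite Data

Suppose a record of length $L$ is given. Choose one of its windows of length $m+1$ uniformly at random and add fresh noise. The result is an explicit Gaussian mixture. Let $\hat T^{m,L}_{i\to j}$ be (2) for this mixture, with the last sample predicted from the preceding $m$. It depends only on the data and the chosen noise levels.

**Corollary 2.** *Take hyperbolic nodes satisfying (H2), the noise levels of Theorem 1, and $\eta>0$. For all sufficiently small $\epsilon$, Lebesgue-almost every initial condition in $U$, and all sufficiently large $m$,*

$$\limsup_{L\to\infty}\big|\hat T^{m,L}_{i\to j}-\lambda_i\mathbf 1\{d(i,j)=p\}\big|\le\eta .$$

*Proof.* Consider either term $e$ of (2), and let $E$ be its limit. Theorem 3 applies to every choice from $\mathcal M_\epsilon$. So for small $\epsilon$ we have $|e(\mu)-E|<\eta/2$ for all $\mu\in\mathcal M_\epsilon$.

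The memory-$m$ version $e_m$ is weakly continuous in the law of the initial state. This follows by dominated convergence, since the densities are Gaussian mixtures with bounded means. On invariant measures, $e_m$ decreases to $e$.

The limit points of the empirical measures form a compact subset of $\mathcal M_\epsilon$. It is covered by the increasing, relatively open sets $\{e_m<E+\eta/2\}$, and hence by one of them. Thus $|e_m-E|<\eta/2$ at every limit point for large $m$. Continuity gives the claim. ∎

With $p=1$ and $\eta<\frac12\min_k\lambda_k$, thresholding at $\frac12\min_k\lambda_k$ returns the exact graph from every sufficiently long record.

## 6 Conclusion

For weakly coupled chaotic networks, added noise yields an exact reconstruction rule. It retains every direct link, rejects similar, reversed, commonly driven and indirect pairs, and measures path lengths. One scalar per node suffices, and neither the equations nor the dimensions of the nodes need to be known.

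The results are asymptotic and give no rates in $\epsilon$, $m$ or $L$. They concern the unrestricted predictor, and make no claim about three-term DDA models on short windows. The noise must be small relative to the coupling, and sources with zero entropy go undetected. Synchronization caused by strong coupling is not covered. For Rössler nodes, (H1) and (H2) remain assumptions.

## 7 Appendix

In Sections 7.1–7.3 we work on the retained nodes, of total dimension $D$, and write $Y=Y_R$. Discrete entropy is $H$ and mutual information is $I(\cdot\,;\cdot)$. Constants $C$ do not depend on $m$ or $\epsilon$.

### 7.1 Growth rates

Let $B_t(x)$ be the solution matrix of (5). Let $O_m(x)$ map $v(0)$ to the outputs at times $0,\dots,m-1$, and let $O_{S,m}$ consist of the rows belonging to $S$. Define

$$a_m(S)=\tfrac12\int\log\det(I+O_{S,m}^\top O_{S,m})\,d\mu_0,$$

$$b_m=\tfrac12\int\log\det(I+O_m^\top O_m+B_m^\top B_m)\,d\mu_0 .$$

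**Lemma 1.** *As $m\to\infty$, $\limsup a_m(S)/m\le\sum_{k\in\Gamma(S)}\lambda_k$ and $(b_m-a_m(R))/m\to0$.*

*Proof.* Let $\Phi(A)$ be the product of the singular values of $A$ that exceed one. This is the norm of $A$ on the full exterior algebra, so it is continuous and submultiplicative. By the multiplicative ergodic theorem, in its version for possibly singular matrices [16], the mean sum of the positive exponents of $B$ is

$$\Lambda(B)=\lim_t\frac1t\int\log\Phi(B_t)\,d\mu_0=\inf_t\frac1t\int\log\Phi(B_t)\,d\mu_0 .$$

*Upper bound.* Choose an orthonormal basis $(z_r)$ adapted to the Lyapunov filtration at $x$. Hadamard's inequality gives

$$\det\Big(I+C\sum_{t\le m}B_t^\top B_t\Big)\le\prod_r\Big(1+C\sum_{t\le m}|B_tz_r|^2\Big).$$

The right side grows at twice the sum of the positive exponents, and its logarithm is uniformly $O(m)$. Hence $\limsup b_m/m\le\Lambda(B)$.

No tight edge joins $\Gamma(S)$ to its complement, and the active channels of $S$ lie in $\Gamma(S)$. So (5) splits into two systems, and $O_{S,m}$ involves only the part $B^S$ on $\Gamma(S)$. The same bound gives $\limsup a_m(S)/m\le\Lambda(B^S)$.

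Number the nodes so that tight edges increase the index. Then $B^S_t$ is block triangular, with the uncoupled linearizations on its diagonal. Conjugation by $\mathrm{diag}(\theta^kI_{D_k})$ preserves $\Lambda$, and removes the off-diagonal blocks as $\theta\to0$. In the infimum formula let first $\theta\to0$ and then $t\to\infty$. This gives $\Lambda(B^S)\le\sum_{\Gamma(S)}\lambda_k$.

*Lower bound.* By (H2), the increasing sets $G_q=\{x:O_q^\top O_q\succeq I/q\}$ cover almost every point. By Birkhoff's theorem, almost every point of $G_q$ returns to it with positive frequency. Its last visit $t_m\le m-q$ then satisfies $t_m/m\to1$.

The matrix $O_m(x)$ contains the rows $O_q(F_0^{t_m}x)B_{t_m}(x)$, so

$$\det(I+O_m^\top O_m)\ge\det(I+q^{-1}B_{t_m}^\top B_{t_m})\ge q^{-D}\Phi(B_{t_m})^2 .$$

Fatou's lemma gives $\liminf a_m(R)/m\ge\Lambda(B)$. Since $a_m(R)\le b_m$, the second claim follows. ∎

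### 7.2 A grid adapted to the noise

Partition the state space into boxes of side $1/\lceil1/\delta_k\rceil$ in the coordinates of node $k$. Let $\Delta$ be the diagonal matrix of side lengths and $Q_t$ the box containing $X_t$. Put

$$J_m=h\big(Y_S[0,m)\mid Q_0\big)-m\,h(\xi_S(0)),\qquad K_m=H\big(Q_m\mid Q_0,Y[0,m)\big).$$

**Lemma 2.** *For each fixed $m$,*

$$\limsup_{\epsilon\to0}J_m\le a_m(S)+C,\qquad \limsup_{\epsilon\to0}K_m\le b_m-a_m(R)+C .$$

*Proof.* In coordinates scaled by $\Delta^{-1}$, the variational equation of (1) has diagonal blocks $Df_k+O(\epsilon)$ and off-diagonal blocks $(1+o(1))(\epsilon\delta_i/\delta_k)\partial_ig_k$. The derivative of $u_l/\sigma_l$ becomes $(1+o(1))(\delta_l/\sigma_l)Du_l$. By admissibility, these converge to the coefficients and outputs of (5). On a fixed time interval the solution matrices therefore converge uniformly in $x$.

Let $c$ be the center of $Q_0$ and $V=\Delta^{-1}(X_0-c)$, so that $VV^\top\preceq DI$. Lift the dynamics to $\mathbb R^D$. Let $Z$ be $Y[0,m)$ minus the rescaled noiseless signals of the orbit of $c$. The boxes shrink to points, so integrating the derivatives from $c$ to $X_0$ gives

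$$Z=OV+\xi+o(1),\qquad \Delta^{-1}(F_\epsilon^mX_0-F_\epsilon^mc)=BV+o(1).\tag{8}$$

Here $O=O_m(c)$ and $B=B_m(c)$. The remainders depend only on $X_0$ and are uniformly small. The law of $c$ tends to $\mu_0$.

*First bound.* Given $Q_0$, the second-moment matrix of $Z_S$ is at most $I+D\,O_{S,m}O_{S,m}^\top+o(1)$. Gaussians maximize entropy for given second moments, so

$$J_m\le\tfrac12\mathbb E\log\det(I+O_{S,m}^\top O_{S,m})+\tfrac D2\log D+o(1).$$

The integrand is continuous in $c$, which gives the first bound.

*Second bound.* Put $W=(I+O^\top O)^{-1}$ and $\hat V=WO^\top Z$. Then

$$V-\hat V=WV-WO^\top\xi+o(1).$$

Since $W^2+WO^\top OW=W$, its second moment given $Q_0$ is at most $DW+o(1)$. Consider the integer vector

$$N=\lfloor\Delta^{-1}F_\epsilon^mX_0\rfloor-\lfloor\Delta^{-1}F_\epsilon^mc+B\hat V\rfloor .$$

Together with $Q_0$ and $Y[0,m)$, it determines $Q_m$. If $\zeta$ is independent and uniform on the unit cube, then

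$$K_m\le H(N\mid Q_0)=h(N+\zeta\mid Q_0).$$

By (8), $N+\zeta$ differs from $B(V-\hat V)$ by at most $2\sqrt D+o(1)$. For small $\epsilon$, its conditional second moment is thus at most $C(I+BWB^\top)$, with $C$ depending only on $D$. The Gaussian bound and the identity

$$\det(I+BWB^\top)=\frac{\det(I+O^\top O+B^\top B)}{\det(I+O^\top O)}$$

give the second bound. ∎

### 7.3 Proof of Theorem 3

*Upper bound.* Write $Y_{<t}$ for the whole past before time $t$. For $0\le t<m$, stationarity gives

$$\begin{aligned}e(S|R)&=I(Q_0;Y_S(t)\mid Y_{<t})+h(Y_S(t)\mid Y_{<t},Q_0)-h(\xi_S(0))\\&\le I(Q_0;Y(t)\mid Y_{<t})+h(Y_S(t)\mid Y_S[0,t),Q_0)-h(\xi_S(0)).\end{aligned}$$

Summing over $t$ yields $m\,e(S|R)\le I(Q_0;Y[0,m)\mid Y_{<0})+J_m$. Using stationarity again,

$$\begin{aligned}I(Q_0;Y[0,m)\mid Y_{<0})&=H(Q_0\mid Y_{<0})-H(Q_0\mid Y_{<m})\\&=H(Q_m\mid Y_{<m})-H(Q_0\mid Y_{<m})\\&\le H(Q_m\mid Q_0,Y_{<m})\le K_m .\end{aligned}$$

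So $e(S|R)\le(J_m+K_m)/m$. Let $\epsilon\to0$ and then $m\to\infty$. Lemmas 1 and 2 give

$$\limsup_{\epsilon\to0}e(S|R)\le\sum_{k\in\Gamma(S)}\lambda_k.\tag{9}$$

*Lower bound for all channels together.* We use the following known fact about a family of $C^\infty$ maps of a compact manifold that is bounded in every $C^r$ norm. For each $\eta>0$, every finite partition $\mathcal P$ of sufficiently small diameter satisfies

$$h_{\rm KS}(\mu)\le h_{\rm KS}(\mu,\mathcal P)+\eta\tag{10}$$

for all maps in the family and all their invariant measures. This combines Bowen's bound of the difference by the tail entropy [17] with the uniform tail-entropy estimate from Yomdin theory [18].

Fix such a grid $\mathcal P$, shifted so that its boundaries are $\mu_0$-null. Let $P_t$ be the cell containing $X_t$. For fixed $m$ and $t<m$, the points $X_t$ and $F^t_\epsilon c$ are uniformly $o(1)$ apart. Since $\mu_\epsilon\to\mu_0$, they lie in the same cell with probability tending to one. Fano's inequality gives $r_m:=H(P[0,m)\mid Q_0)\to0$.

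Describing the boxes $Q_0,Q_m,\dots,Q_{(b-1)m}$ in turn, and then the cells in each block, gives

$$H\big(P[0,bm)\mid Y[0,bm)\big)\le H(Q_0)+bK_m+br_m .$$

The cells are functions of $X_0$. Therefore

$$e(R|R)=\lim_{b\to\infty}\frac{I(X_0;Y[0,bm))}{bm}\ge h_{\rm KS}(\mu_\epsilon,\mathcal P)-\frac{K_m+r_m}{m}.$$

Let $\epsilon\to0$, then $m\to\infty$, then $\eta\to0$. By (10), (H1) and the two lemmas,

$$\liminf_{\epsilon\to0}e(R|R)\ge\sum_k\lambda_k.\tag{11}$$

*Conclusion.* Subadditivity of entropy gives $e(S|R)\ge e(R|R)-e(R\setminus S|R)$. Apply (11) to the first term and (9) to the second. The sets $\Gamma(S)$ and $\Gamma(R\setminus S)$ partition the nodes, so the resulting lower bound matches (9). ∎

### 7.4 Proof of Theorem 2(a)

We use three standard results.

1. Each hyperbolic node has a unique invariant measure on its attractor whose entropy equals the sum of its positive exponents. This SRB measure is Bernoulli, after natural extension in the expanding case [19].
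2. Suppose an attracting set of a diffeomorphism has a dominated splitting $E^{cs}\oplus E^u$ with $E^u$ uniformly expanded. For Lebesgue-almost every nearby point, every limit $\mu$ of the empirical measures satisfies [20]
$$h_{\rm KS}(\mu)\ge\int\log\big|\det DF|_{E^u}\big|\,d\mu.\tag{12}$$
For expanding maps this holds with $E^u$ the whole tangent space, because almost every orbit equidistributes for the absolutely continuous invariant measure.
3. A joining of finitely many Bernoulli systems of finite entropy is their product if its entropy is the sum of theirs [21].

At $\epsilon=0$ every closed subnetwork has such a splitting. The bundle $E^u$ is the sum of the unstable bundles, and $E^{cs}$ contains the stable and flow directions. By the cone criterion, the splitting persists on the attracting set for small $\epsilon$ and is continuous in $(x,\epsilon)$.

Let $\mathcal M_\epsilon$ consist of the invariant measures on $U$ whose marginals on all closed sets satisfy (12). Result 2, applied to each closed subnetwork, and Fubini's theorem give the statement about almost every orbit.

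Let $\mu_\epsilon\in\mathcal M_\epsilon$ converge to $\mu_0$ along a subsequence. The right side of (12) tends to $\sum_{k\in N}\lambda_k$ for each closed set $N$. This is the inequality in (H1).

It remains to identify $\mu_0$. Entropy is upper semicontinuous jointly in the $C^\infty$ map and the measure [22]. With Ruelle's inequality and subadditivity, this gives

$$h_{\rm KS}(\mu_0)\ge\sum_k\lambda_k\ge\sum_kh_{\rm KS}(\mu_{0,k})\ge h_{\rm KS}(\mu_0),$$

where $\mu_{0,k}$ is the marginal on node $k$. Equality holds throughout, so each marginal is the SRB measure by result 1. For flows, apply result 1 to the average of the marginal over one time unit. That average is the SRB measure, which is ergodic for the time-one map, so the marginal equals it.

Result 3 shows that $\mu_0$ is the product. The limit is therefore independent of the subsequence. Each node has an unstable direction, so $\lambda_k>0$. ∎

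### 7.5 Proof of Theorem 2(b)

Call $x$ *observable* if some $O_m(x)$ is injective. The observable points form an open set. For hyperbolic nodes $B_1$ is invertible, so $x$ is observable whenever $F_0x$ is. Since $\mu_0$ is ergodic, one observable point in its support implies (H2).

There are finitely many patterns of retained nodes, tight edges and active channels. Fix one. Choose $x$ in the support of $\mu_0$ so that each $t\mapsto x_k(t)$, $t\geq0$, is injective. This choice does not depend on $g$ or $u$.

Along a finite piece of this orbit, the $Du_l$ can be prescribed freely at the sampling times. The $\partial_ig_k$ can also be prescribed freely, as smooth functions of time in the case of flows. To do so, take

$$g_k(x)=\sum_{i\to k}A_{ki}(x_k)\sin\big(2\pi(x_i-\psi_{ki}(x_k))\big),$$

with componentwise sine and $\psi_{ki}(x_k(t))$ equal to a lift of $x_i(t)$. Then $\partial_ig_k(x(t))=2\pi A_{ki}(x_k(t))$. Injectivity allows $A_{ki}$ and $\psi_{ki}$ to be extended smoothly from the orbit piece.

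Let $w_k(t)$ be $v_k(t)$ pulled back to time zero by the uncoupled linearization. By (5), $w_k$ changes only through tight edges. We can therefore arrange for each sampling interval to perform one chosen operation. It either adds a coordinate of $w_i$ to the first coordinate of $w_k$ along a tight edge $i\to k$, or reads a coordinate of $w_l$ at an active channel.

Process the nodes in order of increasing tight-path distance to the active channels. For each coordinate of the current node, pass it along a shortest such path and read the result. Only nodes closer to the active channels are modified, so the current node still holds its initial value. Each reading is thus a new coordinate of $v(0)$ plus a combination of coordinates already processed. These $D$ readings form a triangular system with determinant one.

Trigonometric polynomials are $C^1$-dense. For all large $K$, this determinant is therefore nonzero for some choice of $g,u$ of degree at most $K$. It is analytic in the coefficients, and hence nonzero almost everywhere. Taking the union of the exceptional null sets over the finitely many patterns completes the proof. ∎
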